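\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Gen}{\mathcal{O}}
\newcommand{\bgamma}{\bm{\gamma}}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}
\renewcommand{\vec}[1]{\mathbf{#1}}
\DeclareMathOperator{\Sym}{Sym}

\title{Generic global rigidity of planar periodic frameworks\\ with a flexible lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Malestein and Theran characterized the generic planar periodic frameworks that are rigid when the lattice may deform. We characterize those that are \emph{globally rigid}. The conditions are read from the colored quotient graph and can be tested in deterministic polynomial time. This solves a problem posed by Kaszanitzky, Schulze and Tanigawa.

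We deduce the result from an extension of the Jackson--Jord\'an Theorem from graphs to \emph{arbitrary real vector configurations}. Its proof uses Castelnuovo's Lemma in place of an inductive construction.
\end{abstract}

\section{Introduction}
A planar \emph{periodic framework} is an infinite system of bars and joints that is invariant under a lattice of translations. We use the model of Borcea and Streinu \cite{BS10}, in which periodicity is forced and the lattice is one of the unknowns.

The combinatorial data is a \emph{colored graph} $(G,\bgamma)$, that is, a finite directed multigraph with $n$ vertices and a color $\gamma_e\in\Z^2$ on each edge $e$. A \emph{realization} $G(\vec p,\vec L)$ consists of points $\vec p_1,\dots,\vec p_n\in\R^2$ and a matrix $\vec L\in\R^{2\times2}$. The joints are the points $\vec p_i+\vec L\gamma$ for $\gamma\in\Z^2$, and an edge $e=ij$ stands for an orbit of bars of length $\|\vec p_j+\vec L\gamma_e-\vec p_i\|$.

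Two realizations are \emph{equivalent} if they give every edge the same length. They are \emph{congruent} if they are related by $\vec p_i\mapsto\vec A\vec p_i+\vec t$, $\vec L\mapsto\vec A\vec L$ with $\vec A$ orthogonal. A realization is \emph{rigid} if all nearby equivalent realizations are congruent to it, and \emph{globally rigid} if all equivalent realizations are. A property holds for \emph{generic} realizations if it holds outside a proper algebraic subset of $\R^{2n+4}$.

\subsection{Main theorem}
Suppose an edge set $F$ spans $n_F$ vertices and $c_F$ connected components. Its \emph{$\Z^2$-rank} $k_F$ is the rank of the group generated by the signed sums of the colors around its cycles. Following \cite{MT13}, put
\[
f(F)=n_F+k_F-c_F .
\]
An edge set is \emph{colored-Laman-sparse} if each non-empty subset $F$ has $|F|\le 2f(F)-1$. It is \emph{colored-Laman} if it also has $2n+1$ edges. A \emph{colored-Laman circuit} is a minimal edge set that is not colored-Laman-sparse. By the main theorem of \cite{MT13}, generic realizations are rigid exactly when $G$ has a colored-Laman subgraph.

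For global rigidity we need two more notions. A \emph{hinge} is a partition of the edges into two sets $X$ and $Y$ with
\[
f(X)\le n,\qquad f(Y)\le n,\qquad f(X)+f(Y)\le n+2 .
\]
Next, attach to each edge $e=ij$ the integer linear form
\[
v_e=x_j-x_i+\gamma_e^1\lambda_1+\gamma_e^2\lambda_2
\]
in the variables $x_1,\dots,x_n,\lambda_1,\lambda_2$. A \emph{reduction} of $G$ is a subgraph $G_0$, on the same vertices, whose edges index a basis of the span of the quadratic forms $v_e^2$. If $G$ has no self-loops or parallel edges then $G_0=G$, because the monomial $x_ix_j$ occurs only in $v_{ij}^2$.

\begin{theorem}\label{main}
Let $(G,\bgamma)$ be a colored graph with $n\ge2$ vertices, and let $G_0$ be any reduction of it. Generic realizations of $(G,\bgamma)$ are globally rigid if
\begin{itemize}
\item[\textup{(R)}] $G_0$ has a colored-Laman subgraph;
\item[\textup{(C)}] every two edges of $G_0$ lie in a common colored-Laman circuit of $G_0$; and
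\item[\textup{(H)}] $G_0$ has no hinge.
\end{itemize}
If any of these conditions fails, generic realizations are not globally rigid. Which alternative holds can be decided in deterministic polynomial time.
\end{theorem}

The globally rigid realizations form a semi-algebraic set defined over $\Q$, so the theorem applies to every realization with algebraically independent coordinates. For $n=1$, generic rigidity and global rigidity coincide \cite{DSTT}.

\subsection{Examples}\label{examples}
The first example shows why a reduction is needed. Take two vertices and six edges from the first to the second, with no three colors collinear. Then $f(F)=\min(|F|,3)$, so the graph is a colored-Laman circuit with no hinge. If the colors are $(j,j^2)$ for $0\le j\le5$, they lie on a conic. A reduction then has five edges and violates (C). If we change $(5,25)$ to $(5,26)$, the graph is its own reduction, and it is generically globally rigid. Hence \emph{no criterion that uses only the underlying graph and the $\Z^2$-ranks of its subgraphs can decide global rigidity}.

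The second example shows that a hinge need not be a small vertex cut. Let $X$ and $Y$ be two copies of $K_4$ on the same four vertices. Give $X$ zero colors, and give $ij\in Y$ the color $g_j-g_i$, where $g_1,\dots,g_4$ are the corners of the unit square. The periodic graph is a checkerboard with both diagonals in every black square. Since $f(X)=f(Y)=3$, this partition is a hinge, and every reduction inherits it.

The third example concerns (C). For finite graphs, $3$-connectivity and redundant rigidity (rigidity after deleting any one edge) imply that the rigidity matroid is connected \cite{JJ05}. The periodic analogue is false. In Section~\ref{five} we give a colored graph on $12$ vertices that is its own reduction, is redundantly rigid and has no hinge, but violates (C).

\subsection{Linear frameworks}
The graph enters the proof only through the forms $v_e$, so we work in a more general setting. Let $E$ be a set with $m$ elements. We multiply vectors of $\R^E$ entry by entry. For subspaces $Z$ and $Z'$, the span of all products $zz'$ is written $ZZ'$, and $Z^2=ZZ$.

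Fix a subspace $W\subseteq\R^E$ of dimension $r$. A \emph{linear framework} is a pair $(a,b)\in W\times W$. We think of $(a_e,b_e)\in\R^2$ as the vector along the bar $e$, so the squared lengths are the entries of
\[
\pi(a,b)=a^2+b^2 .
\]
Two pairs are \emph{equivalent} if they have the same image under $\pi$. They are \emph{congruent} if they have the same Gram tensor $a\otimes a+b\otimes b$, which means that they differ by an element of $O(2)$. Global rigidity and genericity are defined as before. The \emph{rigidity matroid} of $W$ is the row matroid of the Jacobian of $\pi$ at a generic pair. A \emph{hinge} of a subspace $Z\subseteq\R^E$ is a partition $E=X\sqcup Y$ for which the coordinate projections satisfy
\[
\dim Z|_X<\dim Z,\qquad \dim Z|_Y<\dim Z,\qquad \dim Z|_X+\dim Z|_Y\le\dim Z+1 .
\]
In matroid language, a hinge is a vertical separation of order at most two.

\begin{theorem}\label{linear}
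Let $W\subseteq\R^E$ have dimension $r\ge3$ and satisfy $W^2=\R^E$. Generic pairs in $W\times W$ are globally rigid if
\begin{itemize}
\item[\textup{(R)}] the rigidity matroid of $W$ has rank $2r-1$;
\item[\textup{(C)}] the rigidity matroid of $W$ is connected; and
\item[\textup{(H)}] $W$ has no hinge.
\end{itemize}
If any of these conditions fails, generic pairs are not globally rigid.
\end{theorem}

The hypothesis $W^2=\R^E$ says that the squared coordinates are linearly independent on $W$. It loses no generality, since discarding dependent ones does not change which pairs are equivalent.

\subsection{Roadmap and guide to reading}
Section~\ref{sec:main} derives Theorem~\ref{main} from Theorem~\ref{linear}. The proof of Theorem~\ref{linear} is assembled in Section~\ref{sec:linear} from three steps.

\medskip\noindent\textbf{The stress step.} Sections~\ref{sec:generic}--\ref{sec:criterion} study the kernel $K\subseteq W$ of a generic stress. Global rigidity is equivalent to $\dim K=2$, and in every case $\dim K^2=2\dim K-1$.

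\medskip\noindent\textbf{The combinatorial step.} Section~\ref{sec:transfer} shows that $K$ inherits (C) and (H). Section~\ref{sec:curve} concludes that if $\dim K\ge3$, then the coordinates of $K$ are points on a rational normal curve.

\medskip\noindent\textbf{The algebraic step.} Section~\ref{sec:hankel} shows that the inverse of the stress matrix is then a Hankel form. This puts the coordinates of $W$ on a rational normal curve too, which is incompatible with $W^2=\R^E$.

\subsection{Related work: periodic global rigidity}
Kaszanitzky, Schulze and Tanigawa \cite{KST21} characterized generic global rigidity in the plane when the lattice is \emph{fixed}, and they posed the flexible case as an open problem. Sufficient conditions for a fixed lattice appear in \cite{KKS22}. For a flexible lattice, the closest result is due to Dewar, Schulze, Tanigawa and Theran \cite{DSTT}. They showed, in every dimension, that global rigidity is a generic property, equivalent to infinitesimal rigidity together with a stress matrix of the largest possible rank. Theorem~\ref{main} determines which colored graphs meet that algebraic condition in the plane. For finite point groups, \cite{CKST} gives a necessary condition and settles the body-bar case.

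\subsection{Related work: finite frameworks}
Jackson and Jord\'an \cite{JJ05} proved, by an inductive construction, that Hendrickson's necessary conditions \cite{H92} characterize generic global rigidity in the plane. Their theorem is the model for Theorem~\ref{linear}.

Our stress step and the necessity half of Theorem~\ref{linear} adapt known arguments, which we include because they are needed for arbitrary $W$. The stress criterion is due to Connelly \cite{C05} and to Gortler, Healy and Thurston \cite{GHT10}. Lemma~\ref{first} is a form of the linearity of contact loci, used in \cite{GHT10} and developed for the variety of stresses by Garamv\"olgyi \cite{G23}. For graphs, the necessity of (H) is Hendrickson's reflection argument, and the necessity of (C) in all dimensions is due to Garamv\"olgyi, Gortler and Jord\'an \cite{GGJ22}. The main new ingredient here is the proof of sufficiency.

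\subsection{Related work: products of linear spaces}
The local theory of linear frameworks is known. By Bernstein's theorem on Hadamard products \cite{B22} (see also \cite{ADT}), a set is independent in the rigidity matroid of $W$ exactly when its non-empty subsets satisfy $|F|\le2\dim W|_F-1$. So (R), (C) and (H) depend only on the matroid of $W$. Complex realizations of minimally rigid periodic graphs are counted in \cite{CDG}. The general idea of studying uniqueness through the projective geometry of contact loci comes from Chiantini and Ciliberto \cite{CC02}.

\subsection{Notations}
We write $\iprod xy=\sum_ex_ey_e$, over $\R$ or $\C$, and take orthogonal complements with respect to this bilinear form. For $S\subseteq E$, the vector $z_S$ agrees with $z$ on $S$ and is zero elsewhere. For a subspace $Z$, we let $Z(S)$ be the subspace of vectors that vanish on $S$, and $Z_\C$ the complexification. Given a pair $(a,b)$, the letter $P$ always denotes the span of $a$ and $b$.

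\section{Subspaces and generic pairs}\label{sec:generic}
\subsection{Matroid preliminaries}
We use standard facts from \cite{O11}. A subspace $Z\subseteq\R^E$ defines a matroid $\M(Z)$ with rank function $F\mapsto\dim Z|_F$. Its circuits are the minimal supports of non-zero vectors in $Z^\perp$. We call $Z$ \emph{simple} if the coordinates are non-zero and pairwise non-proportional on $Z$.

A set $S$ \emph{splits} $Z$ if $z_S\in Z$ for all $z\in Z$. This is equivalent to $S$ splitting $Z^\perp$, and also to $\dim Z|_S+\dim Z|_{E-S}=\dim Z$. The matroid is \emph{connected} if no proper non-empty set splits $Z$, or equivalently if every two elements lie in a common circuit.

For a partition $E=X\sqcup Y$ we have $Z(X)\cap Z(Y)=0$. Hence the partition is a hinge of $Z$ if and only if
\begin{equation}\label{eq:hinge}
Z(X)\ne0,\quad Z(Y)\neq0,\quad\text{and $Z(X)\oplus Z(Y)$ has codimension at most $1$ in $Z$.}
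\end{equation}
Finally, suppose $a,b\in Z$ have no zero entries. The spaces $aZ$ and $bZ$ share the vector $ab$, so
\begin{equation}\label{eq:count}
\dim\,(aZ+bZ)|_F\le2\dim Z|_F-1\qquad\text{for all non-empty $F\subseteq E$.}
\end{equation}

\subsection{Genericity for linear frameworks}
From here to the end of Section~\ref{sec:hankel}, we assume that $r\ge3$, that $W^2=\R^E$, and that (R) holds. In particular $W$ is simple and $m\ge2r-1\ge5$.

The differential of $\pi$ at $(a,b)$ is $(x,y)\mapsto2(ax+by)$, and its image is $PW$. Let $\mathcal X$ be the Zariski closure of $\pi(W_\C\times W_\C)$. It is irreducible, and by (R) it has dimension $2r-1$. We fix a non-empty Zariski open set $\Gen\subseteq W\times W$ on which the following hold.
\begin{itemize}
\item[(G1)] $\M(PW)$ is the rigidity matroid, and one fixed minor of order $2r-1$ of the Jacobian is non-zero.
\item[(G2)] $P$ is simple, and $a$ and $b$ have no zero entries.
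\item[(G3)] $P\cap(W(X)+W(Y))=0$ for all $X,Y\subseteq E$ such that $W(X)+W(Y)$ has codimension at least $2$ in $W$.
\item[(G4)] $\pi(a,b)$ is a non-singular point of $\mathcal X$.
\end{itemize}
Such a set exists because each condition holds outside a proper algebraic subset.

\section{Stresses and their kernels}\label{sec:stress}
A vector $\omega\in\R^E$ defines the symmetric bilinear form $\Omega(x,y)=\iprod\omega{xy}$ on $W$. We write $K$ for its kernel. We call $\omega$ a \emph{stress} of $(a,b)$ if $\omega\perp PW$, or equivalently if $P\subseteq K$.

\subsection{The stress bundle}
Let
\[
\B=\{(a,b,\omega): (a,b)\in\Gen,\ \omega\perp PW\}.
\]
By (G1) and Cramer's rule, the stresses have a basis given by rational functions of $(a,b)$ with no poles on $\Gen$. So $\B\cong\Gen\times\R^{m-2r+1}$ is a manifold of dimension $m+1$.

Let $\kappa\ge2$ be the minimum of $\dim K$ on $\B$, and let $\B^\circ$ be the set where it is attained. This is a non-empty Zariski open subset of $\Gen\times\R^{m-2r+1}$. Fixing a suitable value of the second coordinate shows that generic pairs $(a,b)$ lie under points of $\B^\circ$.

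Along a smooth curve in $\B^\circ$ the form $\Omega$ has constant rank. Hence every $x\in K$ extends to a smooth curve $x(t)$ with
\begin{equation}\label{eq:kernel}
\iprod{\omega(t)}{x(t)w}=0\qquad\text{for all $w\in W$.}
\end{equation}
Dots will denote derivatives at $t=0$. Differentiating \eqref{eq:kernel} gives
\begin{equation}\label{eq:derivative}
\iprod{\dot\omega x}{w}=-\Omega(\dot x,w)\qquad\text{for all $w\in W$.}
\end{equation}

\subsection{The first variation}
\begin{lemma}\label{first}
At each point of $\B^\circ$ we have $K^2=PK$, and this space has dimension $2\kappa-1$. The velocities $\dot\omega$ of curves in $\B^\circ$ through the point are exactly the vectors of $(K^2)^\perp$.
\end{lemma}
\begin{proof}
A tangent vector $(\dot a,\dot b,\dot\omega)$ to $\B$ satisfies
\[
\iprod{\dot\omega}{aw}+\Omega(\dot a,w)=0,\qquad \iprod{\dot\omega}{bw}+\Omega(\dot b,w)=0\qquad(w\in W).
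\]
This system has $2r+m$ unknowns and rank at least $\dim PW=2r-1$. Its solution space therefore has dimension at most $m+1$, so it is the tangent space.

The functionals $\Omega(x,\cdot)$ on $W$ are exactly those that vanish on $K$. So a given $\dot\omega$ extends to a solution if and only if $\dot\omega\perp PK$. On the other hand, \eqref{eq:derivative} with $w\in K$ shows that every velocity is orthogonal to $K^2$. Since $PK\subseteq K^2$, the two spaces are equal.

By (R) and (G1), the kernel of $(x,y)\mapsto ax+by$ on $W\times W$ is spanned by $(b,-a)$. This vector lies in $K\times K$, so $\dim PK=2\kappa-1$.
\end{proof}

\subsection{The second variation}
For $\xi\in K^\perp$ there is a vector $\hat\xi\in W$, unique modulo $K$, with $\iprod\xi w=\Omega(\hat\xi,w)$ for all $w\in W$. We define the \emph{inverse stress form} on $K^\perp$ by
\[
\Omega^*(\xi,\zeta)=\Omega(\hat\xi,\hat\zeta).
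\]
The map $\xi\mapsto\hat\xi$ is onto $W/K$ and has kernel $W^\perp$. Since $\Omega$ is non-degenerate on $W/K$, the kernel of $\Omega^*$ is $W^\perp$. Note also that $\eta K\subseteq K^\perp$ whenever $\eta\perp K^2$.

\begin{lemma}\label{second}
At a point of $\B^\circ$, let $\eta\in(K^2)^\perp$, and let $x_i,y_i\in K$ satisfy $\sum_ix_iy_i=0$. Then $\sum_i\Omega^*(\eta x_i,\eta y_i)=0$. The same holds after complexification.
\end{lemma}
\begin{proof}
By Lemma~\ref{first} there is a curve with $\dot\omega=\eta$. Let $x,y\in K$. By \eqref{eq:derivative}, $\Omega^*(\eta x,\eta y)=\Omega(\dot x,\dot y)$. Differentiating \eqref{eq:kernel} twice with $w=y$ gives
\[
\iprod{\ddot\omega}{xy}+2\iprod{\eta y}{\dot x}+\Omega(\ddot x,y)=0 .
\]
The last term vanishes because $y\in K$. The middle term is $-2\Omega(\dot y,\dot x)$ by \eqref{eq:derivative}. Thus $2\Omega^*(\eta x,\eta y)=\iprod{\ddot\omega}{xy}$, and the identity follows by summing.

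The identity is polynomial in $\eta$. It is linear in the tensor $\sum x_i\otimes y_i$, which ranges over the kernel of the real linear map $K\otimes K\to K^2$. It therefore persists over $\C$.
\end{proof}

\section{The stress criterion}\label{sec:criterion}
The two halves of the next proof follow \cite{C05} and \cite{GHT10}, respectively.

\begin{lemma}\label{criterion}
Let $(a,b,\omega)\in\B^\circ$. Then $(a,b)$ is globally rigid if and only if $\kappa=2$.
\end{lemma}
\begin{proof}
Put $\ell=\pi(a,b)$, and let $\mu:\Sym^2K\to K^2$ be the multiplication map.

Suppose that $\kappa=2$, so $K=P$, and let $\pi(c,d)=\ell$. By (G1) and (G4), the Zariski tangent space of $\mathcal X$ at $\ell$ is $(PW)_\C$. It contains the image $cW+dW$ of the differential at $(c,d)$. So $\omega$ is a stress of $(c,d)$, and $c,d\in K$. Since $\dim K^2=3$, the map $\mu$ is injective, and the two Gram tensors agree.

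Suppose that $\kappa\ge3$. Let $\Sigma$ be the closed cone of tensors $x\otimes x+y\otimes y$ with $x,y\in K$. The entries of $x^2+y^2$ sum to $\|x\|^2+\|y\|^2$, so $\mu$ is proper on $\Sigma$. The set $\Delta=\{x^2:x\in K\}$ is closed and semi-algebraic, of dimension at most $\kappa\le\dim K^2-2$. Hence $K^2-\Delta$ is connected. The tensors of rank two in $\Sigma$ form a manifold of dimension $2\kappa-1$, so
\[
\mu:\Sigma-\mu^{-1}(\Delta)\longrightarrow K^2-\Delta
\]
is a proper smooth map between manifolds of equal dimension, with connected target. Its degree modulo $2$ is zero, because $-\ell$ has no preimage.

If $(a,b)$ were globally rigid, its Gram tensor would be the only preimage of $\ell$ in $\Sigma$. That tensor has rank two, so $\ell\notin\Delta$. It is a regular point, because the differential there has image $PK=K^2$. The degree would then be odd, a contradiction.
\end{proof}

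\section{Hinges, connectivity and the kernel}\label{sec:transfer}
We now relate (H) and (C) to the kernel. In each lemma, part (a) is used for necessity and part (b) for sufficiency.

\subsection{Hinges}
\begin{lemma}\label{hinges}
\textup{(a)} If $W$ has a hinge, then no pair in $\Gen$ is globally rigid.

\textup{(b)} At any point of $\B^\circ$, every hinge of $K$ is a hinge of $W$.
\end{lemma}
\begin{proof}
(a) Let $X\sqcup Y$ be a hinge; both parts are non-empty. By (R) and \eqref{eq:count},
\[
2r-1\le(2\dim W|_X-1)+(2\dim W|_Y-1).
\]
So $\dim W|_X+\dim W|_Y\ge r+1$. Both terms are less than $r$, so both are at least $2$. By (G3), $P\cap W(X)=P\cap W(Y)=0$.

By \eqref{eq:hinge}, $P$ meets $W(X)\oplus W(Y)$ non-trivially. So a rotation takes $(a,b)$ to a pair $(x+y,d)$ with $x\in W(X)$, $y\in W(Y)$ and $x+y\ne0$. Since $xy=0$, the pair $(x-y,d)$ is equivalent to $(a,b)$. If it were congruent, then $x-y\in P$. This would give $x,y\in P$, and so $x=y=0$, a contradiction.

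(b) Let $X\sqcup Y$ be a hinge of $K$. Then $W(X)\supseteq K(X)$ and $W(Y)\supseteq K(Y)$ are non-zero. The plane $P\subseteq K$ meets $K(X)\oplus K(Y)$ non-trivially, and so it meets $W(X)\oplus W(Y)$ non-trivially. By (G3), the latter space has codimension at most $1$. Now apply \eqref{eq:hinge}.
\end{proof}

\subsection{Connectivity}
\begin{lemma}\label{connected}
\textup{(a)} If $\kappa=2$, then \textup{(C)} holds.

\textup{(b)} If \textup{(C)} holds, then $\B^\circ$ has a point at which $\M(K^2)$ is connected and $\omega$ has no zero entry.
\end{lemma}
\begin{proof}
Let $S$ be a proper non-empty subset of $E$. Along a curve in $\B^\circ$, and for $x,y\in\{a,b\}$,
\begin{equation}\label{eq:split}
\frac{d}{dt}\iprod{\omega_S}{xy}=\iprod{\dot\omega_S}{xy}+\iprod{\omega_S}{\dot xy+x\dot y}.
\end{equation}

(a) If (C) fails, then by (G1) some such $S$ splits $PW$ at every pair of $\Gen$. So $\omega_S$ is a stress whenever $\omega$ is. The left side and the last term of \eqref{eq:split} then vanish, which gives $\dot\omega_S\perp P^2$. Since $K=P$, Lemma~\ref{first} says that $\dot\omega$ ranges over $(P^2)^\perp$. Hence $S$ splits $P^2$. But $P$ is a simple plane, so $\M(P^2)$ is uniform of rank $3$ on $m\ge5$ elements. This matroid is connected, a contradiction.

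(b) Let $\B_S\subseteq\B^\circ$ be the set where $S$ splits $K^2$. It is closed in $\B^\circ$, because $K^2$ has constant dimension and so varies continuously. Suppose it contains a non-empty open set $U$.

Along curves in $U$, both $\omega$ and $\dot\omega$ lie in $(K^2)^\perp$, and hence so do $\omega_S$ and $\dot\omega_S$. Thus \eqref{eq:split} reduces to $\iprod{\omega_S}{\dot xy+x\dot y}=0$. The velocities $\dot a$ and $\dot b$ are arbitrary vectors of $W$. Taking $x=y=a$ and then $x=y=b$, we find that $\omega_S\perp PW$ at every point of $U$.

Fix a pair $(a,b)$ under a point of $U$. The condition $\omega_S\perp PW$ is linear in $\omega$ and holds on a non-empty open subset of $(PW)^\perp$, so it holds on all of $(PW)^\perp$. Then $S$ splits $PW$, contrary to (C).

So each of the finitely many sets $\B_S$ is nowhere dense. By (C), every $e\in E$ lies in a circuit. Hence $\omega_e$ is a non-zero rational function on $\B$, and its zero set is nowhere dense too. Any point of $\B^\circ$ outside all these sets will do.
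\end{proof}

\section{Subspaces with small squares}\label{sec:curve}
Let $\Pi_j$ be the space of complex polynomials in $t$ of degree at most $j$. Once distinct numbers $t_e\in\C$ are chosen for $e\in E$, we also regard a polynomial as the vector of its values in $\C^E$. For $j<m$ this embeds $\Pi_j$ in $\C^E$. The goal of this section is the following.

\begin{lemma}\label{curve}
Let $K\subseteq\R^E$ be a simple subspace of dimension $\kappa\ge3$, with $m\ge2\kappa+1$. Suppose that:
\begin{itemize}
\item $\dim K^2=2\kappa-1$, and $K^2=aK+bK$ for some $a,b\in K$ with no zero entries;
\item $\M(K^2)$ is connected, and $K$ has no hinge.
\end{itemize}
Then $K_\C=g\,\Pi_{\kappa-1}$ for some distinct numbers $t_e\in\C$ and some $g\in\C^E$ with no zero entries.
\end{lemma}

We deduce it from a classical result. The work lies in verifying general position.

\begin{prop}[Castelnuovo's Lemma {\cite[Chapter 4, Section 3]{GH78}}]\label{castelnuovo}
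Let $d\ge2$. Suppose that at least $2d+3$ points of $\mathbb P^d(\C)$ are in linearly general position and impose exactly $2d+1$ independent conditions on quadrics. Then they lie on a rational normal curve.
\end{prop}

\subsection{Tight sets}
For the rest of the section, $K$ is as in Lemma~\ref{curve}. Write $\M=\M(K^2)$ and
\[
\phi(F)=\dim K|_F,\qquad\sigma(F)=\dim K^2|_F .
\]
By \eqref{eq:count}, every non-empty $F$ satisfies
\begin{equation}\label{eq:tight}
\sigma(F)\le2\phi(F)-1 .
\end{equation}
We call $F$ \emph{tight} if equality holds.

\begin{lemma}\label{circuits}
Every circuit $C$ of $\M$ is tight and has $|C|=2\phi(C)$ and $\phi(C)\ge2$.
\end{lemma}
\begin{proof}
Let $\eta\perp K^2$ have support $C$. The form $\iprod\eta{xy}$ is non-degenerate on $\R^C$ and vanishes identically on $K|_C$. So $2\phi(C)\le|C|=\sigma(C)+1\le2\phi(C)$. In particular $|C|\ge2$, and so $\phi(C)\ge2$ because $K$ is simple.
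\end{proof}

\begin{lemma}\label{notight}
No tight set $F$ has $2\le\phi(F)<\kappa$.
\end{lemma}
\begin{proof}
Suppose that $F$ is maximal among such sets, and put $s=\kappa-\phi(F)\ge1$. Call $D\subseteq E-F$ a \emph{link} if it is independent in $\M$ and is a circuit of the contraction $\M/F$. Links exist. Otherwise a basis of $E-F$ would remain independent in $\M/F$, and $F$ would split $K^2$.

We claim that every link satisfies
\begin{equation}\label{eq:link}
|D|=2s+1,\qquad\phi(D)=s+1,\qquad\sigma(F\cup D)=2\kappa-1 .
\end{equation}
Let $s'=\phi(F\cup D)-\phi(F)$, which is the dimension of $K(F)|_D$. Since $D$ is a circuit of $\M/F$, some $\eta\perp K^2$ is supported in $F\cup D$ and has no zero entry on $D$. The spaces $K(F)|_D$ and $K|_D$ are orthogonal for the non-degenerate form $\sum_{e\in D}\eta_ex_ey_e$ on $\R^D$. Hence
\[
s'+\phi(D)\le|D| .
\]
We also have $\sigma(F\cup D)=\sigma(F)+|D|-1$ and $\sigma(D)=|D|$. As $F$ is tight, \eqref{eq:tight} applied to $F\cup D$ and to $D$ gives
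\[
|D|\le2s'+1,\qquad|D|\le2\phi(D)-1 .
\]
These two add up to $|D|\le s'+\phi(D)$, so all three inequalities are equalities. In particular $F\cup D$ is tight. The maximality of $F$ forces $\phi(F\cup D)=\kappa$, so $s'=s$. This proves \eqref{eq:link}.

Fix a link $D$ and an element $e_0\in D$. Suppose that some $e\in E-F$ has $\phi(D+e)>\phi(D)$. Then some $x\in K$ vanishes on $D$ but not at $e$. The same is true of $x^2$, so $D+e$ is independent in $\M$. By \eqref{eq:link}, $D-e_0$ is a basis of $\M/F$. So $D'=D-e_0+e$ contains a circuit of $\M/F$, and this circuit is a link. All links have the same size, so it is $D'$ itself, and $\phi(D')=s+1$.

However, $D-e_0$ is independent in $\M$ and has $2s$ elements, so $\phi(D-e_0)\ge s+1$ by \eqref{eq:tight}. By the choice of $e$ we get $\phi(D')\ge s+2$, a contradiction.

Therefore $\phi(E-F)=\phi(D)=\kappa-\phi(F)+1<\kappa$. This makes $F\sqcup(E-F)$ a hinge of $K$, contrary to hypothesis.
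\end{proof}

\subsection{Proof of Lemma \ref{curve}}
By Lemmas~\ref{circuits} and~\ref{notight}, every circuit $C$ of $\M$ has $\phi(C)=\kappa$ and $|C|=2\kappa$. Since $\M$ has rank $2\kappa-1$, every set of $2\kappa$ elements is a circuit.

Call a $\kappa$-element set $A$ \emph{degenerate} if $\phi(A)<\kappa$. Let $A$ be degenerate, and let $A'$ be a $\kappa$-element set disjoint from $A$. Choose a non-zero $x\in K(A)$ and a vector $\eta\perp K^2$ with support $A\cup A'$. Since $\phi(A\cup A')=\kappa$, the vector $x$ does not vanish on all of $A'$. So $\eta x$ is a non-zero vector of $K^\perp$ supported in $A'$, and $A'$ is degenerate.

Because $m\ge2\kappa+1$, any two $\kappa$-element sets that differ by one exchange are both disjoint from a third. Thus degeneracy is preserved by exchanges, and one degenerate set would make all $\kappa$-element sets degenerate. That is impossible, as $\dim K=\kappa$.

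The coordinate functionals on $K_\C$ therefore give $m$ points of $\mathbb P^{\kappa-1}(\C)$ in linearly general position. They impose $\dim K^2=2\kappa-1$ conditions on quadrics. By Proposition~\ref{castelnuovo} they lie on a rational normal curve, which we parametrize so that none of them is at $t=\infty$. In a suitable basis of $K_\C$, the $e$th coordinate functional is then $g_e(1,t_e,\dots,t_e^{\kappa-1})$ with $g_e\neq0$. \hfill$\qed$

\section{The inverse stress form on a rational normal curve}\label{sec:hankel}
We now show that the structure found in Lemma~\ref{curve} spreads from the kernel to all of $W$.

\begin{lemma}\label{spread}
Suppose that $\kappa\ge3$ and $m\ge2\kappa$. Consider a point of $\B^\circ$ at which $K_\C=g\,\Pi_{\kappa-1}$, where the $t_e$ are distinct and neither $g$ nor $\omega$ has a zero entry. Then $\dim W^2\le2r-1$.
\end{lemma}

Throughout this section we assume these hypotheses, complexify all spaces, and drop the subscript $\C$.

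\subsection{Polynomial coordinates}
Let $h_e=\prod_{e'\ne e}(t_e-t_{e'})^{-1}$. By Lagrange interpolation, $\iprod hp$ is the coefficient of $t^{m-1}$ in $p$, for every $p\in\Pi_{m-1}$. Together with a dimension count, this gives
\begin{equation}\label{eq:dual}
(z\,\Pi_j)^\perp=(h/z)\,\Pi_{m-j-2}
\end{equation}
for $0\le j\le m-2$ and any $z\in\C^E$ with no zero entries.

Put $d=\kappa-1$ and $N=m-d-2$, so that $N\ge d\ge2$. Then
\[
K^\perp=(h/g)\,\Pi_N,\qquad(K^2)^\perp=(h/g^2)\,\Pi_{N-d}.
\]
Using the first equality, we regard $\Omega^*$ as a symmetric bilinear form on $\Pi_N$.

\subsection{The Hankel property}
\begin{lemma}\label{hankel}
There is a linear functional $\Lambda$ on $\Pi_{2N}$ with $\Omega^*(p,q)=\Lambda(pq)$ for all $p,q\in\Pi_N$.
\end{lemma}
\begin{proof}
Over $\C$, any $w\in\Pi_{N-2}$ factors as $w=pq$ with $p\in\Pi_{d-2}$ and $q\in\Pi_{N-d}$. The vectors $x_i=g\,t^ip$, for $i=0,1,2$, lie in $K$ and satisfy $x_0x_2-x_1^2=0$. Lemma~\ref{second}, with $\eta=(h/g^2)q$, gives
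\[
\Omega^*(w,t^2w)=\Omega^*(tw,tw)\qquad\text{for all $w\in\Pi_{N-2}$.}
\]
Write $H_{i,j}=\Omega^*(t^i,t^j)$. Polarizing, we obtain
\[
H_{i,j+2}+H_{i+2,j}=2H_{i+1,j+1}\qquad(0\le i,j\le N-2).
\]
So each antidiagonal of the matrix $H$ is an arithmetic progression. Since $H$ is symmetric, the progression equals its own reverse, and so it is constant. Thus $H_{i,j}$ depends only on $i+j$.
\end{proof}

\subsection{Proof of Lemma \ref{spread}}
What remains is Sylvester's classical description of the kernel of a Hankel form. Let $R\subseteq\Pi_N$ be the kernel of $\Omega^*$, so that $W^\perp=(h/g)R$. Since $g\in K$, the vector $\omega g$ lies in $W^\perp$, and it has no zero entry. Hence $R\ne0$, and the greatest common divisor $u$ of $R$ vanishes at no $t_e$.

Write $R=uR'$. Choose $q_1\in R'$ of the largest possible degree $\delta$; then $\deg u+\delta\le N$. The polynomials in $R'$ have no common root, so some $q_2\in R'$ is coprime to $q_1$. Any $p\in\Pi_{N+\delta}$ can be written as $q_1p_1+q_2p_2$ with $\deg p_2<\delta$, and comparing degrees shows that $\deg p_1\le N$. By Lemma~\ref{hankel},
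\[
\Lambda(up)=\Omega^*(uq_1,p_1)+\Omega^*(uq_2,p_2)=0 .
\]
So $\Lambda$ vanishes on $u\,\Pi_{N+\delta}$, which implies $u\,\Pi_\delta\subseteq R$. Therefore $R=u\,\Pi_\delta$, and $\delta+1=m-r$.

Now \eqref{eq:dual} gives $W=(g/u)\,\Pi_{r-1}$. Hence $W^2$ is spanned by the $2r-1$ vectors $(g/u)^2t^j$ with $0\le j\le2r-2$. \hfill$\qed$

\section{Proof of Theorem \ref{linear}}\label{sec:linear}
The Jacobian of $\pi$ has rank at most $2r-1$, since it annihilates $(b,-a)$. If (R) fails, then near a generic pair the fiber of $\pi$ is a manifold of dimension at least $2$. Congruence classes have dimension at most $1$, so generic pairs are not globally rigid.

Assume (R) from now on. By Lemma~\ref{criterion}, generic pairs are globally rigid if $\kappa=2$, and they are not globally rigid if $\kappa\ge3$. It remains to show that $\kappa=2$ if and only if (C) and (H) hold.

If $\kappa=2$, then (C) holds by Lemma~\ref{connected}(a), and (H) holds by Lemmas~\ref{criterion} and~\ref{hinges}(a).

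Conversely, assume (C) and (H), and suppose that $\kappa\ge3$. Choose a point $(a,b,\omega)$ of $\B^\circ$ as in Lemma~\ref{connected}(b). Since $\omega$ is a non-zero stress, $m\ge2r$. Since $W^2=\R^E$, the form $\Omega$ is non-zero. So $\kappa\le r-1$, and $m\ge2\kappa+2$.

We check the other hypotheses of Lemma~\ref{curve}. By (G2), $K\supseteq P$ is simple, and $a$ and $b$ have no zero entries. By Lemma~\ref{first}, $K^2=aK+bK$ has dimension $2\kappa-1$. The matroid $\M(K^2)$ is connected by the choice of the point, and $K$ has no hinge by Lemma~\ref{hinges}(b).

Thus $K_\C=g\,\Pi_{\kappa-1}$, and Lemma~\ref{spread} gives $m=\dim W^2\le2r-1$. This contradicts $m\ge2r$. \hfill$\qed$

\section{Generic periodic global rigidity: Proof of Theorem \ref{main}}\label{sec:main}
We use the local theory in the following form.

\begin{prop}[{\cite[Sections 7, 17 and 18]{MT13}}]\label{local}
The colored-Laman-sparse edge sets of a colored graph are the independent sets of a matroid. A set of $2n+1$ edges gives independent rows in the Jacobian of the squared lengths at a generic realization if and only if it is colored-Laman. If there is no such set, generic realizations are not rigid.
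\end{prop}

\subsection{The characterization}
Let $\vec x,\vec y\in\R^{n+2}$ list the first and second coordinates, respectively, of the points $\vec p_i$ and the columns of $\vec L$. The squared length of $e$ is $v_e(\vec x)^2+v_e(\vec y)^2$. So every squared length in $G$ is a fixed linear combination of those in $G_0$, and the two graphs have the same globally rigid realizations. If (R) fails, we are done by Proposition~\ref{local}. Assume that (R) holds.

Let $E$ be the edge set of $G_0$, and let $W\subseteq\R^E$ be the image of $v=(v_e)_{e\in E}$. The $v_e^2$ are linearly independent, so $W^2=\R^E$. We also have
\[
\dim W|_F=f(F)\qquad\text{for all $F\subseteq E$.}
\]
Indeed, a spanning forest of $F$ gives $n_F-c_F$ forms that are independent modulo $\lambda_1,\lambda_2$. Modulo these forms, any other edge of $F$ gives $\rho^1\lambda_1+\rho^2\lambda_2$, where $\rho$ is the signed sum of the colors on its fundamental cycle. The latter forms span a space of dimension $k_F$.

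By (R), $f(E)=n+1$. So $r=n+1\ge3$, and the kernel of $v$ is the line spanned by $(1,\dots,1,0,0)$. The map $(\vec p,\vec L)\mapsto(v(\vec x),v(\vec y))$ therefore identifies realizations modulo translation with $W\times W$. It respects equivalence, congruence and genericity.

The hinges of $G_0$ are the hinges of $W$. By Proposition~\ref{local}, the rigidity matroid of $W$ has rank $2n+1=2r-1$, and its bases are the colored-Laman subsets of $E$. It is thus the matroid of colored-Laman-sparse sets, and it is connected exactly when $G_0$ satisfies (C). The characterization now follows from Theorem~\ref{linear}.

\subsection{The algorithm}
Gaussian elimination over $\Q$ finds a reduction and evaluates $f$. The function $f$ is submodular, and submodular functions can be minimized in polynomial time \cite{GLS81}.

To test a set for sparsity, minimize $2f(F)-|F|$ over its subsets that contain a given edge, for each edge in turn. With this test we can build a maximal sparse set greedily, which decides (R), and find all its fundamental circuits. A matroid is connected exactly when the bipartite graph recording the fundamental circuits of a basis is connected \cite{O11}. This decides (C).

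Assume (R). We saw in the proof of Lemma~\ref{hinges}(a) that each side of a hinge has at least two edges. Conversely, suppose a partition has $|X|,|Y|\ge2$ and $f(X)+f(Y)\le n+2$. Since $W$ is simple, $f(X),f(Y)\ge2$, so the partition is a hinge. Hence (H) is decided by minimizing $f(X)+f(E-X)$ once for each choice of two edges inside $X$ and two edges outside it. This completes the proof of Theorem~\ref{main}. \hfill$\qed$

\subsection{Redundant rigidity is not enough}\label{five}
Here is the third example from Section~\ref{examples}. Take vertices $A_i,B_i,C_i$ for $1\le i\le4$, with $C_0=C_4$. The graph is the union of five edge-disjoint copies of $K_4$. The copy $Q_0$ is on $\{A_1,\dots,A_4\}$, and for $i\ge1$ the copy $Q_i$ is on $\{A_i,B_i,C_{i-1},C_i\}$. For $i\ge1$, direct the three edges of $Q_i$ at $C_i$ towards $C_i$, and color them $(1,0)$ if $i$ is odd and $(0,1)$ if $i$ is even. All other colors are zero.

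The graph has no self-loops or parallel edges, so it is its own reduction. From the definition, $f$ equals $3$ on each $Q_i$, $12$ on the union of any four, and $13$ on the whole graph. In particular each $Q_i$ is a colored-Laman circuit, and the spans of the forms $v_e$ of any four copies are independent subspaces.

Delete an arbitrary edge from each $Q_i$. Let $F$ be a non-empty subset of the remaining $25$ edges, and suppose it meets $j$ of the copies. Then $|F|\le2\sum_if(F\cap Q_i)-j$. The sum equals $f(F)$ if $j\le4$, and it is at most $f(F)+2$ if $j=5$. In both cases $|F|\le2f(F)-1$, so the $25$ edges are colored-Laman. Hence the graph is redundantly rigid. Its matroid has rank $25=5\cdot5$, so it is the direct sum of the five circuits, and (C) fails.

Finally, in any partition of the edges of $K_4$, one part contains a spanning tree. So in any partition $X\sqcup Y$ of our graph, one part contains a spanning tree of each $Q_i$. If the same part does so for all $i$, then it has $f=13$. Otherwise $f(X)+f(Y)\ge15$. Since $n=12$, there is no hinge.

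\section{Conclusions and further directions}
Theorem~\ref{main} decides generic global rigidity in the model for which \cite{MT13} decides generic rigidity. We end with other uses of Theorem~\ref{linear} and two questions.

\subsection{Finite frameworks}
For a connected simple graph on at least four vertices, let $W$ be given by the forms $x_j-x_i$. Then $W^2=\R^E$, and (H) is $3$-connectivity \cite{O11}. So Theorem~\ref{linear} contains the Jackson--Jord\'an Theorem in its matroid form: a rigid graph is generically globally rigid in the plane exactly when it is $3$-connected and its rigidity matroid is connected.

\subsection{Other symmetry groups}
Theorem~\ref{linear} applies whenever each bar vector is a fixed real linear combination of free vectors in the plane. This includes frameworks that are periodic in one direction. It also includes the wallpaper group generated by a flexible lattice and a half-turn about the origin, where $v_e=\pm x_j-x_i+\gamma^1_e\lambda_1+\gamma^2_e\lambda_2$.

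Rotations of higher order lead instead to complex subspaces and Hermitian stress forms, which we have not treated. Does Theorem~\ref{linear} have an analogue in that setting?

\subsection{Conjugate phase retrieval}
With $z=a+ib$, global rigidity says that the moduli $|z_e|$ determine $z\in W_\C$ up to a unit scalar and complex conjugation. This is conjugate phase retrieval in the sense of Evans and Lai \cite{EL}. Theorem~\ref{linear} thus characterizes the finite real frames, in dimension at least three, that recover a generic complex signal.

\subsection{Recovering the lattice}
The bar lengths may determine the lattice up to isometry without determining the framework, as happens when $G$ has three self-loops with pairwise independent colors. For which colored graphs do the lengths of a generic realization determine $\vec L^{\mathsf T}\vec L$?

\end{document}
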